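\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\LH}{\mathcal L(\mathcal H)}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Stable invariant subspaces]{Stable Invariant Subspaces of Hyponormal and Related Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1985, C. Apostol, C. Foia\c{s} and N. Salinas took up the problem of describing the invariant subspaces of a Hilbert space operator which are stable under small norm perturbations, and solved it for normal operators. We solve it for all hyponormal operators without eigenvalues, in particular for all pure subnormal operators. The stable subspaces are exactly the norm limits of those invariant subspaces for which the left spectrum of the restriction misses the right spectrum of the quotient. No condition is placed on the shape of the spectrum or on the Fredholm indices, which may be infinite. The theorem extends to larger classes of operators, and comes with a two-sided estimate for the degree of instability. As applications, we list the stable subspaces of power bounded Cowen--Douglas operators on the disc of finite or infinite rank, and we determine the finite-dimensional stable subspaces of every Cowen--Douglas operator. The problem for arbitrary operators remains open.
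\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a complex separable infinite-dimensional Hilbert space and $\LH$ the algebra of bounded operators on $\cH$. Subspaces are always closed, and $P_M$ is the orthogonal projection onto $M$. Distances and limits of subspaces refer to the gap metric
$$\theta(M,N)=\|P_M-P_N\|.$$
For $T\in\LH$, let $\Lat T$ be the set of its invariant subspaces. A subspace $M\in\Lat T$ is called \emph{stable} if $\dist(M,\Lat T')\to0$ as $\|T'-T\|\to0$. (In \cite{CH,BHY} the term is \emph{norm stable}.) It is called \emph{Lipschitz stable} if $\dist(M,\Lat T')=O(\|T'-T\|)$.

The notion arose in the study of factorizations of matrix polynomials and of quadratic matrix equations. For matrices, a complete description was found by H. Bart, I. Gohberg and M. A. Kaashoek, and by S. Campbell and J. Daughtry.

\begin{thm}[\cite{BGK,CaD}]\label{matrix}
An invariant subspace $M$ of a matrix $T$ is stable if and only if, for every $\lambda$ with $\dim\ker(T-\lambda)\geq2$, the root space of $T$ at $\lambda$ either lies in $M$ or meets $M$ trivially.
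\end{thm}

In 1985, C. Apostol, C. Foia\c{s} and N. Salinas studied the same problem in infinite dimensions. Among their results are the following.

\begin{thm}[\cite{AFS}]
The stable subspaces of a normal operator are its spectral subspaces for the clopen subsets of the spectrum. A biquasitriangular operator with connected spectrum has no non-trivial stable subspace.
\end{thm}

J. B. Conway and D. Hadwin \cite{CH} compared this notion with its analogue for the strong operator topology, for normal operators and for shifts of finite multiplicity. In 2013, A. Borichev, D. Hadwin and H. Yousefi determined the stable subspaces of scalar unilateral weighted shifts, by means of the next theorem.

\begin{thm}[{\cite[Section 2]{BHY}}]\label{BHYthm}
Suppose that $\sigma(T)$ and $\sigma_e(T)$ are connected, and that $\ind(T-\lambda)\in\{0,-1\}$ whenever $T-\lambda$ is semi-Fredholm. Then $T$ is a norm limit of operators whose non-zero invariant subspaces all have finite codimension. Hence every non-zero stable subspace of $T$ has finite codimension.
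\end{thm}

This method relies on nearby operators with very few invariant subspaces, and such operators do not exist when the index is large. Moreover, it yields a necessary condition only. As far as we know, the stable subspaces have not been described even for pure subnormal operators.

To state our answer, we need some notation. Let $\sigma_l(A)$ be the set of $\lambda$ such that $A-\lambda$ is not bounded below, and $\sigma_r(A)$ the set of $\lambda$ such that $A-\lambda$ is not onto. These sets are compact, and they are empty only when $A$ acts on the zero space. For $M\in\Lat T$, let $T_M$ be the restriction of $T$ to $M$. Let $T^M$ be the operator induced on $\cH/M$, identified with the compression of $T$ to $M^\perp$.

\begin{defn}
A subspace $M\in\Lat T$ is \emph{separated} if
$$\sigma_l(T_M)\cap\sigma_r(T^M)=\emptyset.$$
The set of separated subspaces is denoted by $\Sep T$.
\end{defn}

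Separated subspaces are Lipschitz stable (Lemma \ref{lip}), so their limits are stable. Our subject is the converse.

We call $T$ \emph{essentially hyponormal} if $T^*T-TT^*+K\geq0$ for some compact $K$. We say that $D\in\LH$ has \emph{linear resolvent growth} with constant $c\geq1$ if every $\lambda\in\sigma_l(D)$ is a limit of points $\mu_k$ in the unbounded component of $\mathbb C\setminus\sigma(D)$ such that
\begin{equation}\label{growth}
|\lambda-\mu_k|\,\|(D-\mu_k)^{-1}\|\leq c.
\end{equation}
A power bounded operator with $\sigma_l(D)$ in the unit circle $\mathbb T$ is an example: take $\mu_k=(1+1/k)\lambda$.

\begin{thm}\label{main}
Let $T\in\LH$ have no eigenvalues, and let $M\in\Lat T$. Assume one of the following:
\begin{enumerate}
\item $T$ is similar to an essentially hyponormal operator;
\item there is $F\in\LH$ such that $FT-TF$, $FP_M-P_M$ and $P_MF-F$ are compact;
\item $T=D+Q$, where $D$ has linear resolvent growth and $Q$ is a nilpotent operator commuting with $D$.
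\end{enumerate}
Then $M$ is stable if and only if it is a limit of separated subspaces of $T$.
\end{thm}

Condition (2) says that $M$ has an invariant complement modulo the compact operators. It holds for every subspace of finite codimension. Both stability and separation are preserved by the passage from $(T,M)$ to $(T^*,M^\perp)$. So the theorem has a dual form, for operators whose adjoints have no eigenvalues.

A pure hyponormal operator has no eigenvalues. Thus (1) settles the problem for all such operators, including all non-scalar analytic Toeplitz operators. We do not solve the problem in general. In particular, hyponormal operators with eigenvalues are not covered (see Remark \ref{limits}).

The proof begins with a standard device of approximation theory, also used in \cite{He,BHY}: one adjoins a normal summand to $T$ and thickens its spectrum. The new step is to couple this summand to the rest of the space. The coupling forces the quotient by \emph{any} nearby invariant subspace to be surjective on a prescribed open set. It is also triangular, so it can be removed afterwards, leaving an exact invariant subspace of the unperturbed operator.

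The paper is arranged as follows. Section 2 collects facts about separated subspaces and introduces a splitting condition, called Property $(S)$. Section 3 verifies this property in the three cases above. Section 4 proves that, under Property $(S)$, the degree of instability of a subspace is comparable to its distance from $\Sep T$. Section 5 gives explicit descriptions and examples.

\section{Separated subspaces and Property $(S)$}

We shall use the following two classical theorems.

\begin{lem}[Davis--Rosenthal \cite{DR}]\label{DRlem}
Let $A$ and $B$ be operators on Hilbert spaces $\cH_1$ and $\cH_2$. The map $X\mapsto BX-XA$ on $\mathcal L(\cH_1,\cH_2)$ is onto if and only if $\sigma_l(A)\cap\sigma_r(B)=\emptyset$.
\end{lem}

Let $\mathcal A\subseteq\LH$ be a separable $C^*$-algebra containing $I$. By an \emph{essential representation} of $\mathcal A$ we mean a unital $*$-representation on a separable Hilbert space which annihilates the compact operators in $\mathcal A$.

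\begin{lem}[Voiculescu \cite{Vo}]\label{Volem}
If $\rho$ is an essential representation of $\mathcal A$ on $\cH_\rho$, then there are unitaries $U_n:\cH\to\cH\oplus\cH_\rho$ such that $\|U_n^*(A\oplus\rho(A))U_n-A\|\to0$ for all $A\in\mathcal A$.
\end{lem}

The next lemma is essentially known. For the link between Lipschitz stability and disjoint spectra, see M. A. Kaashoek, C. V. M. van der Mee and L. Rodman \cite{KMR}. We prove it in the form needed here.

\begin{lem}\label{lip}
Let $M\in\Sep T$. There is $\gamma>0$ such that every $T'$ sufficiently close to $T$ has a separated subspace $M'$ with $\theta(M,M')\leq2\gamma\|T'-T\|$.
\end{lem}

\begin{proof}
We may assume that $M$ is non-trivial. On $M\oplus M^\perp$, write
$$T=\begin{pmatrix}A&C\\0&B\end{pmatrix},\qquad
T'-T=\begin{pmatrix}E_{11}&E_{12}\\E_{21}&E_{22}\end{pmatrix},\qquad\varepsilon=\|T'-T\|.$$
Put $\tau(X)=BX-XA$ and $\Phi(X)=XE_{11}-E_{22}X+X(C+E_{12})X$. The graph of $X:M\to M^\perp$ is invariant for $T'$ exactly when
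\begin{equation}\label{ric}
\tau(X)=-E_{21}+\Phi(X).
\end{equation}
By Lemma \ref{DRlem}, there is $\gamma$ such that every $Y$ has a preimage under $\tau$ of norm at most $\gamma\|Y\|$. For small $\varepsilon$, the Lipschitz constant of $\Phi$ on the ball $\|X\|\leq2\gamma\varepsilon$ is at most $1/(2\gamma)$.

Let $X_0=0$, and choose $X_1$ with $\tau(X_1)=-E_{21}$ and $\|X_1\|\leq\gamma\varepsilon$. Then choose $X_{k+1}$ with
$$\tau(X_{k+1}-X_k)=\Phi(X_k)-\Phi(X_{k-1}),\qquad\|X_{k+1}-X_k\|\leq\tfrac12\|X_k-X_{k-1}\|.$$
The sequence stays in the ball and converges to a solution $X$ of \eqref{ric}. The graph $M'$ of $X$ satisfies $\theta(M,M')\leq\|X\|\leq2\gamma\varepsilon$.

The restriction and the quotient of $T'$ are similar to
$$A+E_{11}+(C+E_{12})X\quad\text{and}\quad B+E_{22}-X(C+E_{12}),$$
respectively. Since $\sigma_l$ and $\sigma_r$ are upper semicontinuous, $M'$ is separated for small $\varepsilon$.
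\end{proof}

\begin{defn}
Let $M$ be any subspace of $\cH$ and let $\delta>0$. The \emph{instability} of $M$ for $T$ is
$$\iota(T,M)=\lim_{\varepsilon\downarrow0}\ \sup_{\|T'-T\|<\varepsilon}\dist(M,\Lat T').$$
The \emph{$\delta$-cone} about $M$ is
$$C_\delta(M)=\{x:\|x-P_Mx\|\leq\delta\|x\|\}.$$
We write $\Sigma_\delta(T,M)$ for the set of $\lambda\in\mathbb C$ for which there are unit vectors $x_n$ with
\begin{equation}\label{cone}
(T-\lambda)x_n\to0,\qquad\limsup_n\|x_n-P_Mx_n\|\leq\delta.
\end{equation}
\end{defn}

An invariant subspace $M$ is stable if and only if $\iota(T,M)=0$. Lemma \ref{lip} and the triangle inequality give
\begin{equation}\label{easy}
\iota(T,M)\leq\dist(M,\Sep T).
\end{equation}
A diagonal argument shows that $\Sigma_\delta(T,M)$ is a closed subset of $\sigma_l(T)$. Directly from the definition,
\begin{equation}\label{incone}
N\in\Lat T,\quad N\subseteq C_\delta(M)\quad\Longrightarrow\quad\sigma_l(T_N)\subseteq\Sigma_\delta(T,M).
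\end{equation}

\begin{lem}\label{transfer}
Let $\rho$ be an essential representation of $C^*(I,T,P_M)$. Put $\wh T=T\oplus\rho(T)$ and $\wh M=M\oplus\ran\rho(P_M)$. Then
\begin{gather*}
\iota(\wh T,\wh M)=\iota(T,M),\qquad\Sigma_\delta(\wh T,\wh M)=\Sigma_\delta(T,M),\\
\dist(\wh M,\Sep\wh T)=\dist(M,\Sep T).
\end{gather*}
\end{lem}

\begin{proof}
By Lemma \ref{Volem}, there are unitaries $U_n$ with $U_n^*\wh TU_n\to T$ and $U_n^*\wh M\to M$. This relation between the two pairs is symmetric, so one inequality or inclusion is enough in each case.

Let $\delta>\iota(T,M)$, and take $\varepsilon>0$ such that $\dist(M,\Lat T')<\delta$ whenever $\|T'-T\|<\varepsilon$. If $\|S-\wh T\|<\varepsilon$, then $\|U_n^*SU_n-T\|<\varepsilon$ for large $n$. Hence $\dist(\wh M,\Lat S)\leq\delta$. This gives $\iota(\wh T,\wh M)\leq\iota(T,M)$.

If the vectors $x_n$ satisfy \eqref{cone} for $(\wh T,\wh M)$, then the vectors $U_n^*x_n$ satisfy it for $(T,M)$.

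Finally, let $N\in\Sep\wh T$. By Lemma \ref{lip}, for large $n$ there are $N_n\in\Sep(U_nTU_n^*)$ with $N_n\to N$. Then $U_n^*N_n\in\Sep T$, and $\theta(U_n^*N_n,M)\to\theta(N,\wh M)$.
\end{proof}

\begin{defn}[Property $(S)$]\label{defS}
Let $\kappa\geq1$. The pair $(T,M)$ has \emph{Property $(S)$ with constant $\kappa$} if the following holds whenever
$$\iota(T,M)<\delta\leq\frac1{4\kappa}\quad\text{and}\quad\lambda\in\Sigma_\delta(T,M).$$
There are an essential representation $\rho$ of $C^*(I,T,P_M)$ and an idempotent $G$ on $\cH_\rho$ such that
\begin{enumerate}
\item[(i)] $G\rho(T)=\rho(T)G$ and $\|G\|\leq\kappa$;
\item[(ii)] $\ran G\subseteq C_\delta(\ran\rho(P_M))$;
\item[(iii)] $\ran G$ contains a non-zero vector $v$ with $\rho(T)v=\lambda v$.
\end{enumerate}
\end{defn}

\section{Sufficient conditions for Property $(S)$}

Our essential representations come from the construction of J. W. Calkin \cite{Ca}. Fix a free ultrafilter $\omega$ on $\mathbb N$. Give the space of weakly null sequences in $\cH$ the semi-inner product $\lim_\omega\langle x_n,y_n\rangle$, and let $\cH_\omega$ be its Hausdorff completion. Termwise action defines a unital $*$-representation $\pi$ of $\LH$ on $\cH_\omega$, which annihilates the compact operators. A separable unital $C^*$-subalgebra and finitely many vectors of $\cH_\omega$ generate a separable reducing subspace. Restriction to that subspace gives an essential representation.

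A \emph{singular sequence} for $T-\lambda$ is a weakly null sequence of unit vectors $x_n$ with $(T-\lambda)x_n\to0$.

\begin{lem}\label{vector}
Suppose that $T$ has no eigenvalues and $\lambda\in\Sigma_\delta(T,M)$. Then some singular sequence for $T-\lambda$ defines a unit vector $x\in\cH_\omega$ with
$$\pi(T)x=\lambda x,\qquad\|x-\pi(P_M)x\|\leq\delta.$$
\end{lem}

\begin{proof}
Take $(x_n)$ as in \eqref{cone}. Each of its weak cluster points lies in $\ker(T-\lambda)=\{0\}$, so the sequence is weakly null.
\end{proof}

The first condition is an asymptotic form of the range-kernel orthogonality familiar from J. Anderson's work \cite{An}.

\begin{prop}\label{propR}
Suppose that $T$ has no eigenvalues and that, for some $\kappa\geq1$,
\begin{equation}\label{R}
\liminf_n\|x_n+(T-\lambda)y_n\|\geq1/\kappa
\end{equation}
for all $\lambda\in\mathbb C$, all singular sequences $(x_n)$ for $T-\lambda$, and all weakly null sequences $(y_n)$. Then $(T,M)$ has Property $(S)$ with constant $\kappa$ for every subspace $M$.
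\end{prop}

\begin{proof}
Let $x$ be given by Lemma \ref{vector}. By \eqref{R}, the distance from $x$ to the range of $\pi(T)-\lambda$ is at least $1/\kappa$. Hence the orthogonal projection $w$ of $x$ onto $\ker(\pi(T)-\lambda)^*$ satisfies $\|w\|\geq1/\kappa$ and $\langle x,w\rangle=\|w\|^2$. Put
$$Gy=\|w\|^{-2}\langle y,w\rangle x.$$
Then $G$ is an idempotent with range $\mathbb Cx$ and norm at most $\kappa$, and $\pi(T)G=\lambda G=G\pi(T)$. Now restrict to the reducing subspace generated by $x$ and $w$ under $C^*(I,T,P_M)$.
\end{proof}

\begin{cor}\label{hypo}
Suppose that $T=WT_0W^{-1}$ has no eigenvalues, where $T_0$ is essentially hyponormal. Then $(T,M)$ has Property $(S)$ with constant $\|W\|\,\|W^{-1}\|$ for every subspace $M$.
\end{cor}

\begin{proof}
Let $T_0^*T_0-T_0T_0^*+K\geq0$ with $K$ compact. For a singular sequence $(x_n)$ of $T_0-\lambda$, we have
$$\|(T_0-\lambda)^*x_n\|^2\leq\|(T_0-\lambda)x_n\|^2+\langle Kx_n,x_n\rangle\to0.$$
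Therefore $\langle x_n+(T_0-\lambda)y_n,x_n\rangle\to1$ for every bounded sequence $(y_n)$. So $T_0$ satisfies \eqref{R} with $\kappa=1$. Applying this to $W^{-1}x_n$ and $W^{-1}y_n$, both divided by $\|W^{-1}x_n\|$, we obtain \eqref{R} for $T$ with the stated constant.
\end{proof}

\begin{prop}\label{propF}
Suppose that $T$ has no eigenvalues and that $FT-TF$, $FP_M-P_M$ and $P_MF-F$ are compact. Then $(T,M)$ has Property $(S)$ with constant $\kappa=\max\{1,\|F\|\}$.
\end{prop}

\begin{proof}
The operator $G=\pi(F)$ is an idempotent which commutes with $\pi(T)$ and has the same range as $\pi(P_M)$. With $x$ as in Lemma \ref{vector},
$$\|x-Gx\|=\|(I-G)(x-\pi(P_M)x)\|\leq2\kappa\delta\leq\tfrac12.$$
So $v=Gx$ is a non-zero eigenvector of $\pi(T)$ for $\lambda$. Restrict to the reducing subspace generated by $x$ under $C^*(I,T,P_M,F)$.
\end{proof}

Condition \eqref{R} can fail in the presence of a nilpotent part. It fails, for instance, for $\left(\begin{smallmatrix}S&I\\0&S\end{smallmatrix}\right)$, where $S$ is a shift. To deal with such operators we use resolvent averages, as in the mean ergodic theorem.

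\begin{lem}\label{ergodic}
Let $T=D+Q$, where $DQ=QD$, $Q^m=0$, and $D$ has linear resolvent growth with constant $c$. Then $\sigma(T)=\sigma(D)$ and $\sigma_l(T)=\sigma_l(D)$. For $\lambda\in\sigma_l(T)$ and $\mu_k$ as in \eqref{growth}, put $F_k=(\lambda-\mu_k)(D-\mu_k)^{-1}$. Then:
\begin{enumerate}
\item[(i)] $\|F_k\|\leq c$, $\|F_k(D-\lambda)\|\to0$ and $\|F_k(T-\lambda)^m\|\to0$;
\item[(ii)] if $(x_n)$ is bounded and $(T-\lambda)x_n\to0$, then $(D-\lambda)x_n\to0$, and $F_kx_n-x_n\to0$ for each fixed $k$.
\end{enumerate}
The same statements hold with $T^*,D^*,F_k^*,\bar\lambda$ in place of $T,D,F_k,\lambda$.
\end{lem}

\begin{proof}
Since $Q^m=0$, the operator $(T-\lambda)^m$ is the product of $D-\lambda$ and a polynomial in $D$ and $Q$. Likewise, $(D-\lambda)^m$ is such a multiple of $T-\lambda$. This gives the equalities of spectra. We also have
\begin{equation}\label{Fid}
I-F_k=(D-\mu_k)^{-1}(D-\lambda),\qquad F_k(D-\lambda)=(\lambda-\mu_k)(I-F_k),
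\end{equation}
and (i) follows.

In (ii) we know that $(D-\lambda)^mx_n\to0$. Suppose that $(D-\lambda)^jx_n\to0$ for some $j\geq2$, and let $u_n=(D-\lambda)^{j-1}x_n$. By \eqref{Fid}, $u_n-F_ku_n\to0$ for each $k$. Hence
$$\limsup_n\|u_n\|\leq\|F_k(D-\lambda)\|\,\sup_n\|(D-\lambda)^{j-2}x_n\|.$$
Letting $k\to\infty$, we get $u_n\to0$. By downward induction $(D-\lambda)x_n\to0$, and \eqref{Fid} gives the remaining assertion. The proof for the adjoints uses the adjoints of the same identities.
\end{proof}

\begin{prop}\label{propJ}
Let $T=D+Q$ be as in Lemma \ref{ergodic}, and suppose that $T$ has no eigenvalues. Then $(T,M)$ has Property $(S)$ with constant $c$ for every subspace $M$.
\end{prop}

\begin{proof}
Let $\iota(T,M)<\delta\leq1/(4c)$ and $\lambda\in\Sigma_\delta(T,M)$. Take $x$ as in Lemma \ref{vector}. Let $\rho$ be the essential representation of $C^*(I,T,P_M,D)$ generated by $x$, and let $G$ be a weak operator cluster point of the sequence $\rho(F_k)$.

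By Lemma \ref{ergodic}(i), $(\rho(D)-\lambda)G=0$. By \eqref{Fid}, $G$ is the identity on $\ker(\rho(D)-\lambda)$. Thus $G$ is an idempotent onto this kernel. It commutes with $\rho(T)$ and has norm at most $c$. By Lemma \ref{ergodic}(ii), $x\in\ran G$. It remains to check condition (ii) of Definition \ref{defS}.

Form $\wh T$ and $\wh M$ as in Lemma \ref{transfer}, using the countable multiple $\rho^{(\infty)}$. Put $\wh G=0\oplus G^{(\infty)}$ and $L=\ran\wh G$. Then $L$ is infinite-dimensional, $\wh T_L-\lambda$ is nilpotent, and $\sigma(\wh T)=\sigma(T)$. By Lemma \ref{transfer}, there is $\varepsilon>0$ such that every operator at distance less than $\varepsilon$ from $\wh T$ has an invariant subspace at distance less than $\delta$ from $\wh M$.

Choose $\mu$ in the unbounded component of $\mathbb C\setminus\sigma(T)$ with $|\mu-\lambda|<\varepsilon/(2c)$. Let $\Delta$ be a closed disc about $\mu$ lying in that component. Apply Theorem \ref{BHYthm} to the adjoint of $\wh T_L+\mu-\lambda$, whose spectrum is one point. We obtain an operator $A$ on $L$ such that
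$$\|A-\wh T_L\|<\varepsilon/c,\qquad\sigma(A)\subseteq\Delta,$$
and every invariant subspace of $A$ other than $L$ is finite-dimensional.

The operator $T'=\wh T(I-\wh G)+A\wh G$ is at distance less than $\varepsilon$ from $\wh T$. Choose $M'\in\Lat T'$ with $\theta(M',\wh M)<\delta$. The disc $\Delta$ is disjoint from the polynomial hull of $\sigma(T)$. So, by Runge's theorem, $\wh G$ is a norm limit of polynomials in $T'$. It follows that $\wh GM'=M'\cap L$, and this subspace is invariant for $A$.

The copies of $x$ span an infinite-dimensional subspace of $L$ which lies in $C_\delta(\wh M)$. For $y$ in that subspace,
$$\|\wh GP_{M'}y-y\|\leq c\|P_{M'}y-y\|\leq2c\delta\|y\|\leq\tfrac12\|y\|.$$
Hence $M'\cap L$ is infinite-dimensional, and must equal $L$. Therefore $L\subseteq M'\subseteq C_\delta(\wh M)$. Looking at one summand, we obtain (ii).
\end{proof}

\section{Stability of subspaces with Property $(S)$}

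We first record the elementary fact on which the coupling depends.

\begin{lem}\label{log}
Let $\nu$ be normalized area measure on an open disc $\Delta$. Given $\lambda\in\Delta$ and $t>0$, there is $\varphi\in L^2(\nu)$ with
$$t\int\varphi\,d\nu=1,\qquad\|(z-\lambda)\varphi\|_{L^2(\nu)}\leq\tfrac14.$$
\end{lem}

\begin{proof}
The integral $I_s=\int(|z-\lambda|^2+s)^{-1}d\nu$ tends to infinity as $s\downarrow0$. The function $\varphi=(tI_s)^{-1}(|z-\lambda|^2+s)^{-1}$ has the required integral, and $\|(z-\lambda)\varphi\|^2\leq(t^2I_s)^{-1}$. Take $s$ small.
\end{proof}

We come to the principal estimate of the paper.

\begin{thm}\label{estimate}
If $(T,M)$ has Property $(S)$ with constant $\kappa$, then
$$\iota(T,M)\leq\dist(M,\Sep T)\leq9\kappa^2\,\iota(T,M).$$
\end{thm}

\begin{proof}
The first inequality is \eqref{easy}. The second is trivial if $\iota(T,M)\geq1/(4\kappa)$, because all gaps are at most $1$ and $\{0\}\in\Sep T$. So fix $\delta$ with $\iota(T,M)<\delta\leq1/(4\kappa)$. It suffices to prove that $\dist(M,\Sep T)\leq9\kappa^2\delta$.

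Put $\Sigma=\Sigma_\delta(T,M)$. There is an invariant subspace of $T$ at distance less than $\delta$ from $M$. If $\Sigma$ is empty, this subspace is $\{0\}$ by \eqref{incone}, and we are done. Assume that $\Sigma\neq\emptyset$. Choose $\varepsilon>0$ such that
$$\sup_{\|T'-T\|<\varepsilon}\dist(M,\Lat T')<\delta.$$
The proof of Lemma \ref{transfer} shows that the same $\varepsilon$ works for every pair $(\wh T,\wh M)$ in that lemma.

\medskip
\noindent{\bf Step 1: Enlarging the operator.}
Let $\eta=\varepsilon/(3\kappa)$. Cover the compact set $\Sigma$ by open discs $\Delta_1,\dots,\Delta_p$ of radius $\eta$, with centres $\lambda_1,\dots,\lambda_p\in\Sigma$. Let $\rho_i$, $G_i$ and $v_i$ be given by Property $(S)$ at $\lambda_i$.

Form $\wh T$ and $\wh M$ on $\wh{\cH}=\cH\oplus\cH_\rho$, using $\rho=\bigoplus_i\rho_i^{(\infty)}$. Set
$$G=0\oplus\bigoplus_{i=1}^pG_i^{(\infty)},\qquad L=\ran G,\qquad K=\ker G.$$
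Then $\|G\|\leq\kappa$, and $\wh{\cH}=K\dotplus L$ is a topological direct sum of invariant subspaces of $\wh T$. Moreover,
\begin{equation}\label{Lcone}
L\subseteq C_\delta(\wh M).
\end{equation}
Let $L_i\subseteq L$ be the closed span of the copies of $v_i$. The spaces $L_i$ are infinite-dimensional and mutually orthogonal, and $\wh T=\lambda_i$ on $L_i$.

\medskip
\noindent{\bf Step 2: The perturbation.}
Let $\nu_i$ be normalized area measure on $\Delta_i$. Since $K$ is separable and non-zero, we may identify $L_i$ unitarily with $L^2(\nu_i;K)$. Put $t=\eta/\sqrt p$. Define $E$ on $\wh{\cH}$ to be zero on $(\bigoplus_iL_i)^\perp$, and by
$$Ef=(z-\lambda_i)f+t\int f\,d\nu_i,\qquad f\in L_i.$$
Here the first term is a vector of $L_i$ and the second is a vector of $K$. We have $\|E\|\leq\eta+t\sqrt p=2\eta$. Hence $T'=\wh T+EG$ satisfies $\|T'-\wh T\|<\varepsilon$, and
\begin{equation}\label{Tprime}
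T'=\wh T\ \text{ on }K,\qquad T'f=zf+t\int f\,d\nu_i\quad(f\in L_i).
\end{equation}
Choose $M'\in\Lat T'$ with $\theta(M',\wh M)<\delta$, and write $P'=P_{M'}$.

\medskip
\noindent{\bf Step 3: An invariant subspace of $\wh T$.}
By \eqref{Lcone}, $\|P'y-y\|\leq2\delta\|y\|$ for $y\in L$. Thus $\|GP'y-y\|\leq\frac12\|y\|$ on $L$. So the operator $GP'|_L$ on $L$ has an inverse $J$ with $\|J\|\leq2$. Define $X:L\to K$ by
$$Xy=(I-G)P'Jy=(I-G)(P'Jy-Jy).$$
Since $\|I-G\|\leq2\kappa$, we obtain
\begin{equation}\label{graph}
\|X\|\leq8\kappa\delta\leq2,\qquad y+Xy=P'Jy\in M'\quad(y\in L).
\end{equation}

Put $M_1=M'\cap K$. For $u\in M'$, the vector $u-(Gu+XGu)$ lies in $M_1$. Therefore
$$M'=M_1\dotplus\{y+Xy:y\in L\}.$$
By \eqref{Tprime}, $M_1$ is invariant for $\wh T$. Hence so is the closed subspace
$$N=M_1\dotplus L.$$
Since $GX=0$, the operator $I-XG$ has inverse $I+XG$. It carries $M'$ onto $N$. The gap is the larger of the two one-sided distances between subspaces, so $\theta(M',N)\leq\|XG\|\leq8\kappa^2\delta$. Consequently,
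\begin{equation}\label{near}
\theta(N,\wh M)\leq9\kappa^2\delta.
\end{equation}

\medskip
\noindent{\bf Step 4: The left spectrum of the restriction.}
The operator $\wh T_N$ is similar to $\wh T_{M_1}\oplus\wh T_L$. Both $M_1\subseteq M'$ and $L$ lie in $C_\delta(\wh M)$. By \eqref{incone} and Lemma \ref{transfer},
\begin{equation}\label{left}
\sigma_l(\wh T_N)\subseteq\Sigma\subseteq\Delta_1\cup\dots\cup\Delta_p.
\end{equation}

\medskip
\noindent{\bf Step 5: The right spectrum of the quotient.}
The operator $\wh T^N$ is similar to the operator $B$ induced by $\wh T$ on $K/M_1$. Let $q:K\to K/M_1$ be the quotient map. Fix $i$ and $\lambda\in\Delta_i$, and take $\varphi\in L^2(\nu_i)$ as in Lemma \ref{log}.

For $h\in K$, consider the vectors $f=\varphi h$ and $g=(z-\lambda)\varphi h$ of $L_i$. By \eqref{Tprime} and \eqref{graph}, the subspace $M'$ contains
$$(T'-\lambda)(f+Xf)=g+h+(\wh T-\lambda)Xf.$$
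It also contains $g+Xg$. The difference $h+(\wh T-\lambda)Xf-Xg$ belongs to $K$, and therefore to $M_1$. This means that
\begin{equation}\label{key}
(B-\lambda)(-qXf)=qh-qXg,
\end{equation}
and here $\|qXg\|\leq2\|g\|\leq\frac12\|h\|$.

The map $q$ is unitary from $K\ominus M_1$ onto $K/M_1$. So the formula
$$Y(qh)=-qX(\varphi h),\qquad h\in K\ominus M_1,$$
defines a bounded operator $Y$ on $K/M_1$. By \eqref{key}, $\|(B-\lambda)Y-I\|\leq\frac12$. Hence $B-\lambda$ is onto.

Thus $\sigma_r(\wh T^N)$ meets none of the discs $\Delta_i$. Together with \eqref{left}, this shows that $N\in\Sep\wh T$. By \eqref{near} and Lemma \ref{transfer}, $\dist(M,\Sep T)\leq9\kappa^2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (1), (2) and (3), the pair $(T,M)$ has Property $(S)$ by Corollary \ref{hypo}, Proposition \ref{propF} and Proposition \ref{propJ}, respectively. By Theorem \ref{estimate}, $\iota(T,M)=0$ if and only if $\dist(M,\Sep T)=0$.
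\end{proof}

\section{Applications}

For hyponormal operators, the constant in Theorem \ref{estimate} is absolute.

\begin{cor}
Let $T$ be a hyponormal operator without eigenvalues. For every subspace $M$,
$$\tfrac19\dist(M,\Sep T)\leq\iota(T,M)\leq\dist(M,\Sep T).$$
\end{cor}

\begin{proof}
Corollary \ref{hypo} gives Property $(S)$ with $\kappa=1$.
\end{proof}

\begin{rem}
Limits of separated subspaces are needed even for subnormal operators. Let $\mathcal E$ be a non-zero separable Hilbert space. Let $T$ be multiplication by the independent variable on $H^2(\mathcal E)\oplus L^2(0,\frac12)$. For $|a|<1$, put
$$M_a=(z-a)H^2(\mathcal E)\oplus L^2(0,\tfrac12).$$
The map $a\mapsto M_a$ is continuous, $T^{M_a}=aI$, and $\sigma_l(T_{M_a})=\mathbb T\cup[0,\frac12]$. So $M_a$ is separated exactly when $a\notin[0,\frac12]$. Thus $M_0$ is stable but not separated.
\end{rem}

In case (3) of Theorem \ref{main}, no limits are needed, and the answer becomes a spectral test on $M$ itself.

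\begin{thm}\label{explicit}
Let $T=D+Q$ have no eigenvalues, where $D$ has linear resolvent growth and $Q$ is a nilpotent operator commuting with $D$. For $M\in\Lat T$, the following are equivalent:
\begin{enumerate}
\item $M$ is stable;
\item $M$ is Lipschitz stable;
\item $M$ is separated.
\end{enumerate}
If $\sigma_l(T)$ is connected, they hold if and only if $M=\{0\}$ or $\sigma(T^M)\cap\sigma_l(T)=\emptyset$.
\end{thm}

\begin{proof}
We use the notation of Lemma \ref{ergodic}. Let $\lambda\in\sigma_l(T)$ and $N\in\Sep T$. The points $\mu_k$ lie in the unbounded component of the resolvent set, so $T_N-\mu_k$ and $T^N-\mu_k$ are invertible. A one-sided invertible limit of invertible operators is invertible. Hence
\begin{equation}\label{either}
T_N-\lambda\quad\text{or}\quad T^N-\lambda\quad\text{is invertible.}
\end{equation}

Only the implication (1)$\Rightarrow$(3) needs proof. By Theorem \ref{main}, there is $N\in\Sep T$ with $c\,\theta(M,N)<1$. Suppose that $\lambda\in\sigma_l(T_M)\cap\sigma_r(T^M)$. Then $\lambda\in\sigma_l(T)$, and Lemma \ref{ergodic}(ii) and its adjoint form give
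$$\|F_kP_M\|\geq1,\qquad\|F_k^*P_{M^\perp}\|\geq1\qquad\text{for all }k.$$
If $T_N-\lambda$ is invertible, then $\|F_kP_N\|\to0$ by Lemma \ref{ergodic}(i). This contradicts
$$1\leq\|F_kP_M\|\leq\|F_kP_N\|+c\,\theta(M,N).$$
If $T^N-\lambda$ is invertible, then $\|F_k^*P_{N^\perp}\|\to0$, and we get a contradiction in the same way. So $M$ is separated.

Now let $\sigma_l(T)$ be connected and $M$ separated. The closed sets $\sigma(T_M)\cap\sigma_l(T)$ and $\sigma(T^M)\cap\sigma_l(T)$ cover $\sigma_l(T)$, and they are disjoint by \eqref{either}. So one of them is empty. The first contains $\sigma_l(T_M)$, and is empty only if $M=\{0\}$. The converse is clear, since $\sigma_l(T_M)\subseteq\sigma_l(T)$.
\end{proof}

Let $\Omega$ be a bounded domain and $1\leq n\leq\infty$. Following M. J. Cowen and R. G. Douglas \cite{CD}, we write $T\in B_n(\Omega)$ if $T-w$ is onto and $\dim\ker(T-w)=n$ for all $w\in\Omega$, and these kernels span $\cH$. The span is unchanged if one point of $\Omega$ is omitted, since the kernels depend continuously on $w$. It follows that $T^*$ has no eigenvalues.

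\begin{cor}
Let $T\in B_n(\mathbb D)$, where $1\leq n\leq\infty$. Suppose that $T$ is power bounded, or more generally the sum of a power bounded operator and a commuting nilpotent. A subspace $M\in\Lat T$ is stable if and only if $M=\cH$ or $\sigma(T_M)\subseteq\mathbb D$.
\end{cor}

\begin{proof}
We have $\sigma(T)=\overline{\mathbb D}$ and $\sigma_l(T^*)=\mathbb T$. Write $T^*=D+Q$, with $D$ power bounded and $Q$ a commuting nilpotent. As in the proof of Lemma \ref{ergodic}, $\sigma_l(D)=\mathbb T$, so $D$ has linear resolvent growth. Apply Theorem \ref{explicit} to $T^*$ and $M^\perp$.
\end{proof}

For example, let $T$ be the Bergman shift of any multiplicity, finite or infinite. A non-zero $M\in\Lat T$ is stable exactly when $T^M$ has spectral radius less than one.

Our last application requires no growth or hyponormality condition.

\begin{thm}\label{cofinite}
Suppose that $T$ has no eigenvalues, and let $M\in\Lat T$ have finite codimension. Then $M$ is stable if and only if it is a limit of invariant subspaces $N$ of finite codimension with $\sigma(T^N)\cap\sigma_l(T)=\emptyset$.

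Dually, let $T\in B_n(\Omega)$. A finite-dimensional $M\in\Lat T$ is stable if and only if it is a limit of finite-dimensional $N\in\Lat T$ such that $T-\lambda$ is onto for every $\lambda\in\sigma(T_N)$.
\end{thm}

\begin{proof}
Condition (2) of Theorem \ref{main} holds with $F=I$. A subspace $N$ with $\theta(M,N)<1$ has the same codimension as $M$. Every $\lambda\in\sigma_l(T)$ has a singular sequence $(x_n)$, and $x_n-P_Nx_n\to0$ when $N$ has finite codimension. Hence $\sigma_l(T_N)=\sigma_l(T)$ for every invariant $N$ of finite codimension. Such an $N$ is therefore separated exactly when $\sigma(T^N)\cap\sigma_l(T)=\emptyset$. The second statement follows by taking adjoints.
\end{proof}

For operators without eigenvalues, this turns the necessary condition of Theorem \ref{BHYthm} into a complete description.

\begin{cor}
Let $T$ satisfy the hypotheses of Theorem \ref{BHYthm} and have no eigenvalues. The non-zero stable subspaces of $T$ are exactly the limits of the subspaces $p(T)\cH$, where $p$ is a non-zero polynomial whose zeros lie in $\{\lambda:\ind(T-\lambda)=-1\}$.
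\end{cor}

\begin{proof}
Each such $p(T)\cH$ is separated. Conversely, by Theorems \ref{BHYthm} and \ref{cofinite}, a non-zero stable subspace is a limit of subspaces $N$ as in Theorem \ref{cofinite}. Let $p$ be the characteristic polynomial of $T^N$. At each zero $\lambda$ of $p$, the operator $T-\lambda$ is bounded below and not onto, so its index is $-1$. Thus $p(T)\cH$ has codimension $\deg p=\dim N^\perp$. Since $p(T)\cH\subseteq N$, the two subspaces coincide.
\end{proof}

\begin{rem}\label{limits}
The hypothesis on eigenvalues in Theorem \ref{main} cannot simply be deleted. Let $T=J\oplus(S+2)$, where $J$ is the nilpotent Jordan block of size two and $S$ is the unilateral shift. This operator is essentially hyponormal. Its kernel is stable, by Theorem \ref{matrix} and the continuity of Riesz projections. But the kernel is the only one-dimensional invariant subspace, and it is not separated.

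We do not know whether the conclusion of Theorem \ref{main} holds for every hyponormal operator, or for every operator without eigenvalues.
\end{rem}

\end{document}
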